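# BIC-TYPE AGGREGATION FOR GAUSSIAN REGRESSION BY A CHANGE OF VARIABLES

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the oracle inequality of Bunea, Tsybakov and Wegkamp for least squares aggregation with a BIC-type penalty. That inequality shows that one estimator attains the optimal rates of model selection, convex, linear and subset selection aggregation. It was originally deduced from a general model selection theorem of Birgé and Massart. We prove it directly, from one affine change of variables in a Gaussian integral and Jensen's inequality. No concentration inequality, covering argument or integration of tail bounds is needed. We keep the original penalty and recover the original constants for every value of the tuning parameter $a>0$. In fact, the leading constant improves from $1+a$ to $4(1+a)/(4+a)$.

*Key words and phrases.* Aggregation, BIC, change of variables, model selection, oracle inequalities, penalized least squares.

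**1. Introduction.** We consider observations

$$
Y_i=f(X_i)+W_i,\qquad i=1,\dots,n, \tag{1.1}
$$

where $X_1,\dots,X_n$ are nonrandom points of a set $\mathcal X$, the function $f:\mathcal X\to\mathbb R$ is unknown and the $W_i$ are Gaussian errors. Functions $f_1,\dots,f_M$ on $\mathcal X$ are given. Write $\mathsf f_\lambda=\sum_j\lambda_jf_j$ and $\|g\|_n^2=n^{-1}\sum_i g^2(X_i)$. The aim of aggregation [9, 14] is to find an estimator $\widetilde f$ such that

$$
\mathbb E_f\|\widetilde f-f\|_n^2\le(1+a)\inf_{\lambda\in H}\|\mathsf f_\lambda-f\|_n^2+\Delta_{n,M}, \tag{1.2}
$$

with $a\ge0$ and $\Delta_{n,M}$ small. Four sets $H$ are of particular interest:

- the coordinate unit vectors, for model selection (MS) aggregation;
- the simplex $\Lambda^M=\{\lambda:\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$, for convex (C) aggregation;
- the whole of $\mathbb R^M$, for linear (L) aggregation;
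- the set $\Lambda^{M,D}$ of vectors with at most $D$ nonzero coordinates, for subset selection (S) aggregation.

The main result of Bunea, Tsybakov and Wegkamp [5, Theorem 3.1] is an oracle inequality for a penalized least squares estimator. It implies (1.2) for all four sets at once, with remainders of optimal order. Inequalities with leading constant one were later obtained for other estimators, based on exponential weights [12] or $Q$-aggregation [7].

The proof in [5] is a reduction to a theorem of Birgé and Massart; see [3, 4]. The argument behind that theorem, which is the closest to ours, separates the stochastic term of each model into a $\chi^2$ part and a linear Gaussian part. It then establishes a deviation inequality, takes a union bound over the models and integrates the resulting tail. Abramovich and Grinshtein [1] carry this scheme over to generalized linear models by bounding the Laplace transforms of the two parts. Textbook treatments rely on Gaussian concentration [8, Chapter 2] or on nets [11, Theorem 3.4], and concern other penalties and constants.

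We do not decompose the stochastic term. If $W$ is a standard Gaussian vector, $u$ is the error of least squares on a $d$-dimensional subspace and $0<t<1$, then

$$
\mathbb E\exp\Big(t\langle W,u\rangle-\frac{t^2}{2}|u|^2\Big)=(1-t)^{-d}, \tag{1.3}
$$

whatever the bias of the subspace. The reason is that the exponential turns the Gaussian density at $W$ into the Gaussian density at $W-tu$, and the map $W\mapsto W-tu$ has Jacobian $(1-t)^d$. Summing (1.3) over the supports and applying Jensen's inequality proves the theorem.

The ingredients are classical. Identity (1.3) is a finite-dimensional instance of the transformation formula for Gaussian measures [6], and its derivative at $t=0$ is Stein's identity [13] for a projection. Summing exponential moments against weights supplied by the penalty goes back to Barron and Cover [2]. The comparison of criteria with which we begin is standard. Our contribution is to combine these into a direct proof that loses nothing in the statement of [5].

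Section 2 defines the estimator. Section 3 states the oracle inequality and its consequences for the four aggregation problems. The proofs are in Appendix A, and Appendix B contains an approximation lemma needed only for (C) aggregation. The $\ell_1$-penalized estimator and the lower bounds of [5] are separate results and are not treated here.

**2. Notation and assumptions.** The oracle inequality requires only the first of the following conditions. That the second is unnecessary for it was already noted in [12].

ASSUMPTION (A1). The errors $W_1,\dots,W_n$ are i.i.d. $N(0,\sigma^2)$ with $\sigma>0$.

ASSUMPTION (A2). The functions $f,f_1,\dots,f_M$ are bounded in absolute value by a constant $B<\infty$.

For $\lambda\in\mathbb R^M$, let $J(\lambda)=\{j:\lambda_j\ne0\}$ and $M(\lambda)=\operatorname{Card}J(\lambda)$. Fix $a>0$ and, for $m=0,\dots,M$, put

$$
L_m=2\log\frac{eM}{m\vee1},\qquad p(m)=2m\Big\{1+\frac{2+a}{1+a}\sqrt{L_m}+\frac{1+a}{a}L_m\Big\}. \tag{2.1}
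$$

Note that $L_m\ge2$. With $L(\lambda)=L_{M(\lambda)}$ and $\operatorname{pen}(\lambda)=\sigma^2p(M(\lambda))/n$, the aggregate of [5] is

$$
\widetilde f=\mathsf f_{\widehat\lambda},\qquad \widehat\lambda\in\operatorname*{arg\,min}_{\lambda\in\mathbb R^M}\Big[\frac1n\sum_{i=1}^n\{Y_i-\mathsf f_\lambda(X_i)\}^2+\operatorname{pen}(\lambda)\Big]. \tag{2.2}
$$

Any measurable choice of minimizer is allowed. The $f_j$ may be linearly dependent, and $M$ may exceed $n$. Finally, we set

$$
c_a=\frac{4(1+a)}{4+a}<\min(1+a,\,4).
$$

**3. The oracle inequality for the BIC-type penalty.** The second assertion of the next theorem is Theorem 3.1 of [5]. The first is the stronger form that our argument produces.

THEOREM 3.1. *Assume* (A1). *For every $a>0$, $n\ge1$ and $M\ge2$, the aggregate* (2.2) *satisfies*

$$
\mathbb E_f\|\widetilde f-f\|_n^2\le c_a\Big\{\inf_{\lambda\in\mathbb R^M}\big[\|\mathsf f_\lambda-f\|_n^2+\operatorname{pen}(\lambda)\big]+\frac{\sigma^2}{n}\,\frac{8(1+a)}{3a}\Big\}. \tag{3.1}
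$$

*In particular,*

$$
\mathbb E_f\|\widetilde f-f\|_n^2\le(1+a)\inf_{\lambda\in\mathbb R^M}\Big[\|\mathsf f_\lambda-f\|_n^2+\frac{\sigma^2}{n}\Big\{5+\frac{2+3a}{a}L(\lambda)\Big\}M(\lambda)\Big]+\frac{\sigma^2}{n}\,\frac{6(1+a)^2}{a(e-1)}. \tag{3.2}
$$

See Section A.1 for the proof.

The four aggregation bounds of [5, Corollary 3.2] follow, with $c_a$ in place of $1+a$ and $1+a^{-1}$ in place of $1+a+a^{-1}$.

COROLLARY 3.2. *Assume* (A1) *and* (A2). *There is an absolute constant $C$ such that, for every $a>0$, $n\ge1$, $M\ge2$ and integer $1\le D\le M$, the risk $R=\mathbb E_f\|\widetilde f-f\|_n^2$ satisfies*

$$
R\le c_a\min_{1\le j\le M}\|f_j-f\|_n^2+C(1+a^{-1})\sigma^2\frac{\log M}{n}, \tag{3.3}
$$

$$
R\le c_a\inf_{\lambda\in\Lambda^{M,D}}\|\mathsf f_\lambda-f\|_n^2+C(1+a^{-1})\sigma^2\frac Dn\log\Big(1+\frac MD\Big), \tag{3.4}
$$

$$
R\le c_a\inf_{\lambda\in\mathbb R^M}\|\mathsf f_\lambda-f\|_n^2+C(1+a^{-1})\sigma^2\frac Mn, \tag{3.5}
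$$

$$
R\le c_a\inf_{\lambda\in\Lambda^M}\|\mathsf f_\lambda-f\|_n^2+C(1+a^{-1})(B^2+\sigma^2)\psi, \tag{3.6}
$$

*where $\psi=M/n$ if $M\le\sqrt n$, and $\psi=\{n^{-1}\log(eM/\sqrt n)\}^{1/2}$ otherwise.*

See Section A.2 for the proof.

REMARK 1. The proof of (3.1) uses only that $p(0)=0$ and $p(m)\ge4m+2(1+a^{-1})mL_m$. Thus (3.1) also holds when $p$ is replaced by any other function with these properties. In particular, the square root term in (2.1) can be replaced by $1$.

REMARK 2. The argument applies to any finite family of subspaces of $\mathbb R^n$, with projectors $P_k$, dimensions $d_k$ and penalties $\sigma^2p_k/n$. If $\widehat k$ minimizes the penalized residual sum of squares, it gives, for every $0<t<1$,

$$
(1-t)\,\mathbb E_f\|P_{\widehat k}Y-f\|_n^2\le\min_k\Big[\|P_kf-f\|_n^2+\frac{\sigma^2p_k}{n}\Big]+\frac{2\sigma^2}{tn}\log\sum_k\frac{e^{-tp_k/2}}{(1-t)^{d_k}}.
$$

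The terms of the sum are small only when $p_k>2d_k$. This is enough for aggregation, but it does not recover the results of [3, 4] on smaller penalties.

## APPENDIX A: PROOFS

**A.1. Proof of Theorem 3.1.** Identify functions with their vectors of values at $X_1,\dots,X_n$, and let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ be the Euclidean norm and inner product of $\mathbb R^n$. Dividing $Y$, $f$ and the $f_j$ by $\sigma$, we may assume that $\sigma=1$. Then $Y=f+W$ with $W\sim N(0,I_n)$, and $\widehat\lambda$ minimizes $|Y-\mathsf f_\lambda|^2+p(M(\lambda))$. Set

$$
t=\frac{3a}{4(1+a)}\in\Big(0,\frac34\Big),\qquad\text{so that}\qquad c_a=\frac1{1-t}.
$$

For $J\subset\{1,\dots,M\}$, let $P_J$ be the orthogonal projector onto the span of $\{f_j:j\in J\}$, with $P_\varnothing=0$. Its rank $d_J$ is at most $\operatorname{Card}J$. Define

$$
u_J=P_JY-f,\qquad Z_J=2\langle W,u_J\rangle-t|u_J|^2-p(\operatorname{Card}J).
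$$

*Comparison of criteria.* Let $\widehat J=J(\widehat\lambda)$. A small change in a nonzero coordinate of $\widehat\lambda$ leaves the penalty unchanged. Hence $Y-\widetilde f$ is orthogonal to $f_j$ for every $j\in\widehat J$, that is, $\widetilde f-f=u_{\widehat J}$. For any fixed $\lambda$, the definition of $\widehat\lambda$ therefore gives

$$
|W-u_{\widehat J}|^2+p(\operatorname{Card}\widehat J)\le|W-(\mathsf f_\lambda-f)|^2+p(M(\lambda)).
$$

Expand the squares, subtract $t|u_{\widehat J}|^2$ from both sides and take expectations. Since $\mathbb E_f\langle W,\mathsf f_\lambda-f\rangle=0$, we obtain

$$
(1-t)\,\mathbb E_f|\widetilde f-f|^2\le|\mathsf f_\lambda-f|^2+p(M(\lambda))+\mathbb E_f\max_JZ_J. \tag{A.1}
$$

*Change of variables.* Fix $J$ and put $m=\operatorname{Card}J$. We have $W-tu_J=T(W)$, where

$$
T(w)=(I-tP_J)w+t(f-P_Jf)
$$

is an affine bijection of $\mathbb R^n$ with Jacobian $(1-t)^{d_J}$. Since $t\{Z_J+p(m)\}=|W|^2-|T(W)|^2$,

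$$
\mathbb E_fe^{tZ_J/2}=\frac{e^{-tp(m)/2}}{(2\pi)^{n/2}}\int_{\mathbb R^n}e^{-|T(w)|^2/2}\,dw=\frac{e^{-tp(m)/2}}{(1-t)^{d_J}}. \tag{A.2}
$$

*Summation.* By (2.1) and the choice of $t$, we have $tp(m)/2\ge2tm+\frac34mL_m$. Also $-\log(1-t)\le2t$ on $[0,\frac34]$, by convexity and $\log4<\frac32$. So (A.2) is at most $e^{-3mL_m/4}$. The number of sets of size $m\ge1$ is at most $M^m/m!\le(eM/m)^m=e^{mL_m/2}$, and the final bound $e^{mL_m/2}$ also holds for $m=0$. Jensen's inequality and $L_m\ge2$ now give

$$
\exp\Big(\frac t2\,\mathbb E_f\max_JZ_J\Big)\le\sum_J\mathbb E_fe^{tZ_J/2}\le\sum_{m=0}^Me^{-mL_m/4}\le\frac1{1-e^{-1/2}}<e.
$$

Thus $\mathbb E_f\max_JZ_J\le2/t=8(1+a)/(3a)$. Substituting in (A.1) and dividing by $n(1-t)$ proves (3.1).

*The constants in* (3.2). Since $4x\le3+\frac32x^2$ for all real $x$,

$$
p(m)\le m\Big\{2+4\sqrt{L_m}+\Big(2+\frac2a\Big)L_m\Big\}\le m\Big\{5+\Big(\frac72+\frac2a\Big)L_m\Big\}\le\Big(1+\frac a4\Big)m\Big\{5+\frac{2+3a}{a}L_m\Big\}.
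$$

As $c_a(1+a/4)=1+a$ and $8/3<6/(e-1)$, inequality (3.1) implies (3.2). □

**A.2. Proof of Corollary 3.2.** We follow the reduction in [5]. From $L_m\ge2$ we get $p(m)\le6(1+a^{-1})mL_m$. The function $x\log(eM/x)$ is increasing and at least $1$ on $[1,M]$, and $c_a<4$. Restricting the infimum in (3.1) to $\Lambda^{M,D}$ therefore yields

$$
R\le c_a\inf_{\lambda\in\Lambda^{M,D}}\|\mathsf f_\lambda-f\|_n^2+60(1+a^{-1})\sigma^2\frac Dn\log\frac{eM}{D}. \tag{A.3}
$$

PROOF OF (3.3)–(3.5). For (3.3), take $D=1$ in (A.3) and use $\log(eM)\le3\log M$. For (3.4), use $\log(ey)\le3\log(1+y)$ for $y\ge1$. For (3.5), take $D=M$. □

PROOF OF (3.6). The case $M\le\sqrt n$ is covered by (3.5). Let $M>\sqrt n$ and put $\ell=\log(eM/\sqrt n)>1$, so that $\psi^2=\ell/n$.

If $\psi>1$, the choice $\lambda=0$ in (3.1) gives $R\le4B^2+11(1+a^{-1})\sigma^2$, which suffices.

If $\psi\le1$, take $D=\lceil1/\psi\rceil$. Then $D\le2/\psi$, and $D\le M$ because $1/\psi<\sqrt n<M$. Moreover,

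$$
\log\frac{eM}{D}\le\log(eM\psi)=\ell+\frac12\log\ell\le2\ell,\qquad\text{whence}\qquad\frac Dn\log\frac{eM}{D}\le4\psi .
$$

Combining (A.3) with Lemma B.1 and $B^2/D\le B^2\psi$ completes the proof. □

## APPENDIX B: A TECHNICAL LEMMA

The following sampling argument is due to Maurey [10].

LEMMA B.1. *Under* (A2), *for every $\lambda\in\Lambda^M$ and integer $1\le D\le M$ there is $\mu\in\Lambda^{M,D}$ such that*

$$
\|\mathsf f_\mu-f\|_n^2\le\|\mathsf f_\lambda-f\|_n^2+B^2/D.
$$

PROOF. Let $g_1,\dots,g_D$ be independent random functions, each equal to $f_j$ with probability $\lambda_j$ and to $0$ with probability $1-\sum_j\lambda_j$. Their average $\bar g$ has mean $\mathsf f_\lambda$ and is always of the form $\mathsf f_\mu$ with $\mu\in\Lambda^{M,D}$. By independence,

$$
\mathbb E\|\bar g-f\|_n^2=\|\mathsf f_\lambda-f\|_n^2+\frac1D\,\mathbb E\|g_1-\mathsf f_\lambda\|_n^2\le\|\mathsf f_\lambda-f\|_n^2+\frac{B^2}{D}.
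$$

Some realization of $\bar g$ therefore satisfies the bound. □

## REFERENCES

[1] Abramovich, F. and Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. *IEEE Trans. Inform. Theory* **62** 3721–3730. arXiv:1409.8491.

[2] Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

[3] Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

[4] Birgé, L. and Massart, P. (2007). Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* **138** 33–73.

[5] Bunea, F., Tsybakov, A. B. and Wegkamp, M. H. (2007). Aggregation for Gaussian regression. *Ann. Statist.* **35** 1674–1697. arXiv:0710.3654.

[6] Cameron, R. H. and Martin, W. T. (1945). Transformations of Wiener integrals under a general class of linear transformations. *Trans. Amer. Math. Soc.* **58** 184–219.

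[7] Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2014). Aggregation of affine estimators. *Electron. J. Stat.* **8** 302–327. arXiv:1311.2799.

[8] Giraud, C. (2021). *Introduction to High-Dimensional Statistics*, 2nd ed. CRC Press, Boca Raton, FL.

[9] Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* **1738** 85–277. Springer, Berlin.

[10] Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. 5. École Polytechnique, Palaiseau.

[11] Rigollet, P. and Hütter, J.-C. (2023). High-dimensional statistics. Lecture notes, arXiv:2310.19244.

[12] Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. *Ann. Statist.* **39** 731–771. arXiv:1003.2654.

[13] Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

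[14] Tsybakov, A. B. (2003). Optimal rates of aggregation. *Lecture Notes in Artificial Intelligence* **2777** 303–313. Springer, Heidelberg.
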